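\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathrm{N}}

\begin{document}
\title[A Short Proof of the Bubble Theorem]
{A Short Proof of Thorne's Theorem on\\ Bubbles of Congruent Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thorne extended Shiu's theorem on strings of congruent primes to imaginary
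quadratic fields: there are discs containing arbitrarily many primes, each
congruent to a unit multiple of $a$ modulo $q$. We give a short proof of this
theorem, including its quantitative form. The only results on primes that we
quote are the prime ideal theorem for a fixed modulus and the classical
zero-free region. The proof slightly improves Thorne's bound, and a small
variant removes the units.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Shiu \cite{shiu} showed that every reduced residue class of the integers contains
arbitrarily long strings of consecutive primes. In an imaginary quadratic field
the primes are points of the plane, and the role of a string is played by the
primes in an open disc, or \emph{bubble},
\[
B(r,x_0):=\{z\in\C:|z-x_0|<r\}.
\]
Our purpose is to give a short proof of the following theorem from \cite{thorne}.

\begin{theorem}[Thorne]\label{thm_main}
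Let $K$ be an imaginary quadratic field, and let $a,q\in\calO_K$ be coprime, with
$(q)\neq(0),(2)$. For every $k\geq1$ some bubble $B(r,x_0)$ contains at least $k$
primes, and contains only primes congruent modulo $q$ to unit multiples of $a$.
When $k$ is large in terms of $q$ and $K$, one can also arrange that
\begin{equation}\label{eq_bound}
\frac{1}{\phi(q)}\bigg(\frac{\log\log|x_0|\,\log\log\log\log|x_0|}
{(\log\log\log|x_0|)^2}\bigg)^{\omega_K/(h_K\phi(q))}\ll k,
\end{equation}
with an absolute implied constant.
\end{theorem}

In this statement $h_K$ is the class number, $\omega_K=|\calO_K^\times|$, and
$\phi(q)=|(\calO_K/(q))^\times|$.

\begin{remarks}
The hypothesis $(q)\neq(2)$ is written $q\neq2$ in \cite{thorne}, where $q$ is
identified with the ideal it generates. We use it only to evaluate the exponent
in \eqref{eq_bound}.

The proof gives $\log\log|x_0|\ll_{K,q}k^h\log k$, where $h$ is the order of the
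ray class group modulo $q$. This is slightly sharper than \eqref{eq_bound}, and
it allows us to take the absolute constant to be $1$.
\end{remarks}

Thorne raised the question of removing the units from the conclusion. Changing
one parameter in our proof does this, at some cost in the exponent.

\begin{theorem}\label{thm_units}
Let $a,q\in\calO_K$ be coprime, with $q\neq0$. For every large $k$ some bubble
$B(r,x_0)$ with $\log\log|x_0|\leq k^{O_{K,q}(1)}$ contains at least $k$ primes,
and contains only primes congruent to $a$ modulo $q$.
\end{theorem}

The proofs of Shiu and Thorne use Maier's matrix method \cite{maier}. One chooses
a modulus $\mfm$, built from primes of norm at most $y$, so that most small
integers $b$ coprime to $\mfm$ lie in the desired class modulo $q$. One then counts
the primes $p\equiv b\pmod{\mfm}$ of norm about $x$, and applies the pigeonhole
principle. We keep this plan. From Shiu we take the modulus for the class $a=1$,
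the comparison of the two kinds of $b$, and the deletion of one prime to avoid an
exceptional zero. From Thorne we take the use of ray classes and the idea of
counting unwanted primes in a larger disc. We make three changes.

First, \emph{we reduce every class $a$ to the class $1$}. For $a=1$ it is enough to
let $\mfm$ be the product of the small primes outside the trivial ray class. For
general $a$, the proofs in \cite{shiu,thorne} use three ranges of primes and an
estimate for smooth numbers. We instead fix $d$ with $ad\equiv1\pmod q$, keep the
simple modulus, and count primes with $dp\equiv b\pmod{\mfm}$. These cluster
around the points of the lattice $d^{-1}\mfm$. Only the order of magnitude of the
number of $b$ matters, so no Tauberian theorem is needed either.

Second, \emph{we use no zero-density estimate}. Thorne takes $\log x\asymp y$,
which is the range of Linnik's theorem, and relies on Fogels's log-free density
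theorem. It costs nothing to take $\log x=y\log^2y$. The zero-free region then
saves more than any power of $y$, and the primes can be counted directly from an
identity of Gallagher \cite{gallagher} and the orthogonality of characters.

Third, \emph{we find the bubble by a nearest neighbor argument}, applied once to
the whole plane. It replaces the Delaunay triangulation in \cite{thorne}, as well
as the division into cases according to the rows of the matrix.

Shiu's theorem also follows from the Maynard--Tao sieve
\cite{BFT,freiberg,maynard}. That sieve was extended to number fields by Castillo,
Hall, Lemke Oliver, Pollack and Thompson \cite{CHLPT}, and it offers another route
to the qualitative parts of Theorems \ref{thm_main} and \ref{thm_units}. It requires
a Bombieri--Vinogradov theorem for $K$, and a bound for $x_0$ would further require
sieve estimates uniform in the dimension, such as those of Khale \cite{khale}. We
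use none of this.

Section \ref{sec_ap} counts primes in progressions, Section \ref{sec_geometry}
contains the geometric argument, and Section \ref{sec_proof} proves both theorems.

\medskip
\noindent{\bf Setup and notation.}
We regard $K$ as a subfield of $\C$, so that $\N\alpha=|\alpha|^2$. A \emph{prime}
is an element of $\calO_K$ generating a nonzero prime ideal. From now on, implied
constants and the word ``large'' may depend on $K$ and $q$. We write $s=\sigma+it$.

For a nonzero ideal $\mfm$, let $H^{\mfm}$ be the ray class group and $w_{\mfm}$ the
number of units congruent to $1$ modulo $\mfm$. Then
\begin{equation}\label{eq_h}
h_{\mfm}:=|H^{\mfm}|=w_{\mfm}h_K\phi(\mfm)/\omega_K\asymp\phi(\mfm).
\end{equation}
For $b$ coprime to $\mfm$, an integral ideal lies in the class of $(b)$ if and only
if it has a generator congruent to $b$ modulo $\mfm$, and then it has exactly
$w_{\mfm}$ such generators. A \emph{character modulo $\mfm$} is a character $\chi$
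of $H^{\mfm}$, extended by zero to the ideals not coprime to $\mfm$. We put
$L(s,\chi)=\sum_{\mfn}\chi(\mfn)\N\mfn^{-s}$, and we write $\chi_0$ for the principal
character. The functions $\Lambda$, $\mu$, $\tau$ are the von Mangoldt, M\"obius and
divisor functions on ideals.

\section{Primes in Arithmetic Progressions}\label{sec_ap}

We quote two classical results.

\begin{lemma}[Landau \cite{landau}]\label{lem_landau}
Fix a nonzero $f\in\calO_K$. For $X\geq2$, each class of $H^{(f)}$ contains
$X/(h_{(f)}\log X)+O_f(X/\log^2X)$ prime ideals of norm at most $X$.
\end{lemma}

\begin{lemma}[Zero-free region; Fogels \cite{fogels}]\label{lem_zf}
There are $c,A>0$, depending only on $K$, such that for every $\mfm$ the product of
the $L$-functions modulo $\mfm$ has at most one zero in the region
\[
\sigma\geq1-c/\log\big(\N\mfm\,(|t|+3)\big).
\]
Such a zero $\beta$ is real and simple, and $1-\beta\gg\N\mfm^{-A}$.\footnote{Fogels
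assumes that $\N\mfm$ is large. To cover the other moduli, multiply them by a fixed
ideal: inducing a character does not change the zeros in $\sigma>0$.}
\end{lemma}

Let $y$ be large and put $\eta:=c/(4y)$. If $\N\mfm\leq e^y$, then the region of
Lemma \ref{lem_zf} contains the region
\begin{equation}\label{eq_region}
\sigma\geq1-2\eta,\qquad|t|\leq2y^2.
\end{equation}

\begin{proposition}\label{prop_ap}
Suppose that $\N\mfm\leq e^y$, that no $L$-function modulo $\mfm$ vanishes in
\eqref{eq_region}, and that $\log x\asymp y\log^2y$. Then the number of primes of
norm at most $x$ in any reduced residue class modulo $\mfm$ is
$\asymp x/(\phi(\mfm)\log x)$.
\end{proposition}

Log-free density estimates give stronger statements \cite{thorne,TZ}. The
advantage of this one is that it has a short direct proof.

\subsection{Proof of Proposition \ref{prop_ap}}
Every fractional ideal $\mfa$ is similar to one of $h_K$ fixed lattices. Hence any
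translate of $\mfa$ has $c_KX/\N\mfa+O(1+\sqrt{X/\N\mfa})$ points in the disc
$|z|^2\leq X$, with $c_K$ depending only on $K$. Given $C\in H^{\mfm}$, take an
integral ideal $\mfb\in C^{-1}$. The integral ideals in $C$ are the ideals
$\alpha\mfb^{-1}$ with $0\neq\alpha\in\mfb$ and $\alpha\equiv1\pmod{\mfm}$, and these
conditions place $\alpha$ in a translate of $\mfb\mfm$. Therefore
\begin{equation}\label{eq_lattice}
\#\{\mfn\in C:\N\mfn\leq X\}=\frac{c_KX}{w_{\mfm}\N\mfm}+O(\sqrt X)\qquad(X\geq1).
\end{equation}

Let $\chi\neq\chi_0$. By \eqref{eq_lattice} we have
$\sum_{\N\mfn\leq X}\chi(\mfn)\ll e^y\sqrt X$, so partial summation gives
\begin{equation}\label{eq_trunc}
L=L(s,\chi)=\sum_{\N\mfn\leq V}\frac{\chi(\mfn)}{\N\mfn^s}
+O\big(|s|e^yV^{1/2-\sigma}\big)\qquad(\sigma\geq2/3,\ V\geq1).
\end{equation}
We use Gallagher's identity
\begin{equation}\label{eq_identity}
\frac{L'}{L}=\frac{L'}{L}(1-LM)^2+L'M(2-LM),\qquad\text{where }
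M:=\sum_{\N\mfn\leq e^{2y}}\frac{\mu(\mfn)\chi(\mfn)}{\N\mfn^s},
\end{equation}
together with three estimates, valid for $|t|\leq y^2$:
\begin{align}
L,\ L',\ M&\ll e^{2y}&&(3/4\leq\sigma\leq2),\label{eq_crude}\\
L'/L&\ll y^2&&(1-\eta\leq\sigma\leq2),\label{eq_logder}\\
\sum_{\chi\neq\chi_0}|1-LM|^2&\ll y^5&&(\sigma=1-\eta).\label{eq_mean}
\end{align}

The bound \eqref{eq_crude} is trivial for $M$. For $L$ and $L'$ it follows, even
when $|t|\leq2y^2$, from \eqref{eq_trunc} with $V=1$ and Cauchy's estimate.

For \eqref{eq_logder}, note that $\log L$ is holomorphic on the disc of radius
$3\eta$ about $1+\eta+it$. Its real part is at most $O(y)$ there, and its modulus at
the center is at most $\log\zeta_K(1+\eta)\ll y$. By the Borel--Carath\'eodory
inequality, its derivative is $O(y/\eta)$ on the concentric disc of radius $2\eta$.
To the right of this disc, $|L'/L|\leq-(\zeta_K'/\zeta_K)(1+\eta)\ll y$.

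For \eqref{eq_mean}, note that $\N\mfn^{-\sigma}\ll1/\N\mfn$ when
$\N\mfn\leq e^{6y}$; in particular $M\ll y$. By \eqref{eq_trunc} with $V=e^{4y}$ and
M\"obius inversion,
\[
1-LM=\sum_{e^{2y}<\N\mfn\leq e^{6y}}\frac{g(\mfn)\chi(\mfn)}{\N\mfn^s}+O(y^3e^{-y}),
\]
where $g$ is independent of $\chi$ and $|g|\leq\tau$. The error terms contribute
$O(1)$ to \eqref{eq_mean}. With $\mfn$ restricted to the displayed range,
\eqref{eq_lattice} gives $\sum_{\mfn\in C}1/\N\mfn\ll y/\N\mfm+e^{-y}\ll y/h_{\mfm}$.
So by orthogonality and Cauchy--Schwarz, the main terms contribute
\[
\ll h_{\mfm}\sum_{C}\bigg(\sum_{\mfn\in C}\frac{\tau(\mfn)}{\N\mfn}\bigg)^2
\ll y\sum_{\N\mfn\leq e^{6y}}\frac{\tau(\mfn)^2}{\N\mfn}
\ll y\,\zeta_K(1+1/y)^4\ll y^5.
\]

Now consider
\[
\psi(\chi):=\sum_{\mfn}\Lambda(\mfn)\chi(\mfn)e^{-\N\mfn/x}
=-\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{L'}{L}(s,\chi)\Gamma(s)x^s\,ds.
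\]
For $\chi\neq\chi_0$, truncate the integral at $|t|=y^2$ and insert
\eqref{eq_identity}. Move the first term to $\sigma=1-\eta$, and the second, which
has no poles, to $\sigma=3/4$. Since $\Gamma(s)\ll e^{-|t|}$, the tails and the
horizontal segments contribute $O(x^2e^{O(y)-y^2})=O(1)$. Thus
\[
\sum_{\chi\neq\chi_0}|\psi(\chi)|\ll y^7x^{1-\eta}+e^{O(y)}x^{3/4}=o(x)
\]
as $y\to\infty$, because $\eta\log x\gg\log^2y$ and $e^y=x^{o(1)}$. The prime ideal
theorem gives $\psi(\chi_0)\sim x$, as the powers of the prime divisors of $\mfm$
account for only $O(y\log x)$. Hence, uniformly in $C$,
\[
\sum_{\mfn\in C}\Lambda(\mfn)e^{-\N\mfn/x}\sim x/h_{\mfm}.
\]

Apply this at $x$ and at $x/2$, and use the inequalities
$e^{-2v}-e^{-1-v}\leq\mathbf 1_{[0,1]}(v)\leq e^{1-v}$ for $v\geq0$. As $1/2>1/e$,
we obtain $\sum_{\mfn\in C,\,\N\mfn\leq x}\Lambda(\mfn)\asymp x/h_{\mfm}$. The powers
of prime ideals of norm at most $\sqrt x$ contribute $O(\sqrt x\log x)$. So $C$
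contains $\asymp x/(h_{\mfm}\log x)$ prime ideals of norm at most $x$, and the
proposition follows from \eqref{eq_h} on passing to generators. \qed

\section{Bubbles from Nearest Neighbors}\label{sec_geometry}

We want a disc that contains many points of a set $G$ and avoids a set $Z$. The
following is the familiar cone argument for nearest neighbors, as in Stone
\cite{stone} and Yao \cite{yao}.

\begin{proposition}\label{prop_geometry}
Let $G$ and $Z$ be disjoint nonempty subsets of $\C$, with $G$ finite and $Z$ closed.
For each $g\in G$ choose a nearest point $\nu(g)\in Z$. Then some bubble centered at
a point of $G$ avoids $Z$ and contains at least $|G|/(6|\nu(G)|)$ points of $G$.
\end{proposition}

\begin{proof}
Around each point of $\nu(G)$, divide the plane into six half-open sectors of angle
$\pi/3$. For some $z\in\nu(G)$, one of the sectors at $z$ contains at least
$|G|/(6|\nu(G)|)$ points $g$ with $\nu(g)=z$. Let $x_0$ be one of these points
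farthest from $z$, and put $r=|x_0-z|$. Then $B(r,x_0)$ avoids $Z$, since
$\nu(x_0)=z$. If $g$ is any of these points and $\rho=|g-z|$, then $0<\rho\leq r$,
and the law of cosines gives $|g-x_0|^2<r^2+\rho^2-r\rho\leq r^2$.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_units}}\label{sec_proof}

We begin with Theorem \ref{thm_main}, and we may assume that $k$ is large. Call a
prime \emph{bad} if it is not congruent modulo $q$ to a unit multiple of $a$. Our
bubbles will avoid $0$, so that $r\leq|x_0|$. If such a bubble contains $k$ primes
then $|x_0|\gg\sqrt k$, and so the iterated logarithms in \eqref{eq_bound} are
defined and large.

Suppose first that the units represent every reduced class modulo $q$. Then the bad
primes are the prime divisors of $q$. Let $Z$ consist of these and $0$, and let $G$
consist of the other primes of norm at most $k^2$. As $|G|\gg k^2/\log k$ and
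$|Z|\ll1$, Proposition \ref{prop_geometry} gives a suitable bubble with
$|x_0|\leq k$, and the left side of \eqref{eq_bound} is at most
$(\log\log k)^6\leq k$.

From now on, suppose that some reduced class contains no unit. Then $h_{(q)}\geq2$,
and $\N q\geq4$ because a ring with at most three elements consists of $0,\pm1$. A
unit $u\neq1$ has $\N(u-1)\leq4$, with equality only for $u=-1$. Since $(q)\neq(2)$,
it follows that $w_{(q)}=1$. By \eqref{eq_h}, the exponent in \eqref{eq_bound} is
therefore $1/h_{(q)}$.

\medskip
\noindent{\bf The modulus.}
Fix $d\neq0$ with $ad\equiv1\pmod q$, depending only on the class of $a$. Put $f:=q$
and $h:=h_{(f)}\geq2$. (For Theorem \ref{thm_units}, $f$ will be another multiple of
$q$.) Let $\calP$ be the set of prime ideals in the trivial class of $H^{(f)}$ that do
not divide $d$. For large $y$, put
\[
\mfm_0:=(q)\prod_{\substack{\N\mfp\leq y\\ \mfp\notin\calP,\ \mfp\nmid qd}}\mfp.
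\]
Lemma \ref{lem_landau} gives $\log\N\mfm_0\sim(1-1/h)y$.

If no $L$-function modulo $\mfm_0$ vanishes in \eqref{eq_region}, let $\mfm:=\mfm_0$.
Otherwise, by Lemma \ref{lem_zf}, exactly one of them does, at a real point $\beta$.
Let $\mfr\mid\mfm_0$ be the conductor of its character. Lemma \ref{lem_zf}, applied
modulo $\mfr$, gives $\N\mfr^{-A}\ll1-\beta\ll1/y$. As $\mfr$ divides $q$ times a
squarefree ideal and $\sum_{\N\mfp\leq X}\log\N\mfp\ll X$, it has a prime factor
$\mfp_0$ with $\N\mfp_0\gg\log y$. In particular $\mfp_0\nmid q$. Let
$\mfm:=\mfm_0\mfp_0^{-1}$, so that $\mfr\nmid\mfm$.

In either case no $L$-function modulo $\mfm$ vanishes in \eqref{eq_region}. Moreover
$\mfm$ is divisible by $q$ and coprime to $d$, and $e^{y/3}\leq\N\mfm\leq e^y$.

\medskip
\noindent{\bf Counting small residues.}
Let $\calA$ be the set of all products of ideals in $\calP$, including the empty
product. Every ideal in $\calA$ is coprime to $d\mfm$ and has a generator congruent
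to $1$ modulo $f$. Put $Y:=y\log^3y$ and
\begin{align*}
S&:=\{b\in\calO_K:\N b\leq Y,\ (b)\in\calA,\ b\equiv1\ (\mathrm{mod}\ f)\},\\
T&:=\{b\in\calO_K:\N b\leq4Y,\ (b)\notin\calA,\ b\text{ coprime to }d\mfm\}.
\end{align*}
We claim that
\begin{equation}\label{eq_ST}
|S|\gg\frac{Y}{\log y}(\log y)^{1/h},\qquad
|T|\ll\frac{Y}{\log y}(\log\log y)^{1/h}.
\end{equation}

For $X\geq2$, let $R(X)$ be the sum of $1/\N\mfn$ over $\mfn\in\calA$ with
$\N\mfn\leq X$. Unique factorization of ideals gives
\[
\prod_{\substack{\N\mfp\leq X\\ \mfp\notin\calP}}\Big(1-\frac1{\N\mfp}\Big)
\sum_{\N\mfn\leq X}\frac1{\N\mfn}\ \leq\ R(X)\ \leq
\prod_{\substack{\N\mfp\leq X\\ \mfp\in\calP}}\Big(1-\frac1{\N\mfp}\Big)^{-1}.
\]
The sum on the left is $\asymp\log X$, so Lemma \ref{lem_landau} and partial
summation show that $R(X)\asymp(\log X)^{1/h}$.

Consider the ideals $\mfn\mfp$ with $\mfn\in\calA$, $\N\mfn\leq Y^{1/3}$,
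$\mfp\in\calP$ and $Y^{1/2}<\N\mfp\leq Y/\N\mfn$. They are distinct, and each has a
generator in $S$. Hence $|S|\gg R(Y^{1/3})\,Y/\log y$.

An element $b\in T$ has a prime ideal factor outside $\calP$, and every such factor
either is $\mfp_0$ or has norm greater than $y$. If $\mfp_0$ was defined, its
multiples contribute $O(Y/\N\mfp_0)=O(Y/\log y)$ elements. For the other elements,
$(b)=\mfn\mfp$ with $\N\mfp>y$ and $\N\mfn\leq4\log^3y<y$, which forces
$\mfn\in\calA$. Each $\mfn$ allows $O(Y/(\N\mfn\log y))$ choices of $\mfp$. Hence
$|T|\ll R(4\log^3y)\,Y/\log y$, and \eqref{eq_ST} follows.

\medskip
\noindent{\bf Finding the bubble.}
Put $x:=\exp(y\log^2y)$ and $\Pi:=x/(\phi(\mfm)\log x)$, and define
\begin{align*}
G&:=\{p\text{ prime}:\N p\leq x,\ dp\equiv b\ (\mathrm{mod}\ \mfm)
\text{ for some }b\in S\},\\
Z&:=\{\text{bad primes}\}\cup d^{-1}\mfm.
\end{align*}
The elements of $S$ are distinct modulo $\mfm$, because $4Y<\N\mfm$. So
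$|G|\gg|S|\Pi$ by Proposition \ref{prop_ap}. If $p\in G$, then
$p\equiv adp\equiv a\pmod q$ and $dp\notin\mfm$. Thus $G$ is disjoint from the closed
set $Z$.

We now count the possible nearest points $z=\nu(p)$. Let $dp\equiv b\pmod{\mfm}$ with
$b\in S$. The point $p-b/d$ lies in $Z$, so
\begin{equation}\label{eq_near}
|d(z-p)|\leq|b|\leq\sqrt Y,
\end{equation}
and in particular $|z|^2\leq2x$. The number of such $z$ that lie in $d^{-1}\mfm$, or
are primes dividing $\mfm$, is
\[
\ll x/\N\mfm+y\ll x/\phi(\mfm)=\Pi Y/\log y.
\]

Any other $z$ is a bad prime coprime to $\mfm$. Put $b':=b+d(z-p)$. Then $\N b'\leq4Y$
by \eqref{eq_near}, and
\[
b'\equiv dz\pmod{\mfm},\qquad b'\equiv b\pmod d,
\]
so $b'$ is coprime to $d\mfm$. If $(b')$ were in $\calA$, then for some unit $u$ we
would have
\begin{equation}\label{eq_unit}
b'\equiv u\pmod f,\qquad\text{and hence}\qquad z\equiv ab'\equiv ua\pmod q.
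\end{equation}
This is impossible, since $z$ is bad. Thus $b'\in T$, and $z$ lies in one of at most
$|T|$ reduced classes modulo $\mfm$. By Proposition \ref{prop_ap} there are
$O(|T|\Pi)$ such $z$.

Altogether $|\nu(G)|\ll(|T|+Y/\log y)\Pi$. By Proposition \ref{prop_geometry} and
\eqref{eq_ST}, some bubble $B(r,x_0)$ with $|x_0|^2\leq x$ avoids $0$ and all bad
primes, and contains
\begin{equation}\label{eq_final}
\gg\frac{|S|}{|T|+Y/\log y}\gg\Big(\frac{\log y}{\log\log y}\Big)^{1/h}
\end{equation}
primes.

Finally, take $\log y=C_1k^h\log k$, with $C_1$ a sufficiently large constant
depending on $K$ and $q$. By \eqref{eq_final} the bubble contains at least $k$ primes,
and
\begin{equation}\label{eq_height}
\log\log|x_0|\leq\log\log x\leq2C_1k^h\log k.
\end{equation}
The function $F(v)=v\log\log v/(\log v)^2$ is increasing for large $v$, so
\[
F(\log\log|x_0|)\ll k^h\frac{\log\log k}{\log k}=o(k^h).
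\]
Therefore the left side of \eqref{eq_bound} is at most $k$ once $k$ is large in terms
of $K$ and $q$. This proves Theorem \ref{thm_main}. \qed

\medskip
\noindent{\bf Removing the units.}
To prove Theorem \ref{thm_units}, call a prime bad if it is not congruent to $a$
modulo $q$. Choose $d$ with $ad\equiv1\pmod q$ and $\phi(d)>6$, and put $f:=qd$. Then
$h=h_{(f)}\geq2$ by \eqref{eq_h}. Repeat the argument from the definition of $\calP$
to \eqref{eq_height}. The primes of $G$ are congruent to $a$ as before, so the only
step to check is that \eqref{eq_unit} is still impossible for bad $z$. As $d\mid f$,
we now have $u\equiv b'\equiv b\equiv1\pmod d$. Since $\N d>4$, this forces $u=1$, and
so $z\equiv a\pmod q$. \qed

\end{document}
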